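\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\tr}{\tilde\rho}
\newcommand{\tu}{\tilde u}
\newcommand{\td}{\tilde d}
\newcommand{\tF}{\tilde F}
\newcommand{\ttau}{\tilde\tau}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Liquid crystals with rough density and critical data]
{Global Strong Solution to the Flow of Liquid Crystals with Bounded Density, Vacuum and Critical Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

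\begin{document}

\begin{abstract}
We consider the density-dependent incompressible flow of nematic liquid crystals in a bounded smooth domain of $\R^3$. The initial density is only assumed bounded and nonnegative. A unique global strong solution is obtained when the velocity is small in a density-weighted version of the critical space $B^{1/2}_{2,\infty}$ and the director is close to a constant in the critical space $B^{3/4}_{4,\infty}$. The elastic energy may be infinite initially, the threshold depends on the density only through its upper bound, and the solution converges exponentially to an equilibrium. Large data in $H^{1/2}\times W^{1,3}$ give local solutions. For somewhat more regular directors, we also prove weak-strong uniqueness in the energy class, with no assumption on the second derivatives of the weak solution.
\end{abstract}

\maketitle

\section{Introduction}

A nematic liquid crystal is a fluid whose elongated molecules move freely but tend to point in a common direction. When the mass density is not uniform, a standard simplification \cite{Lin} of the Ericksen--Leslie theory \cite{Eri,Les} describes its motion by
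\begin{subequations}\label{sys}
\begin{align}
&\pa_t\rho+\na\cdot(\rho u)=0,\\
&\pa_t(\rho u)+\na\cdot(\rho u\otimes u)+\na P=\Delta u-\na\cdot(\na d\odot\na d),\label{sysu}\\
&\pa_td+u\cdot\na d=\Delta d+|\na d|^2d,\\
&\na\cdot u=0.
\end{align}
\end{subequations}
The unknowns are the density $\rho\ge0$, the velocity $u\in\R^3$, the pressure $P$ and the director $d\in\mathbb S^2$. The matrix $\na d\odot\na d$ has entries $\pa_id\cdot\pa_jd$, and the physical constants have been set to one. We work in a bounded connected smooth domain $\Om\subset\R^3$, with outer normal $\nu$, under the conditions
\begin{equation}\label{ibc}
(\rho,\rho u,d)|_{t=0}=(\rho_0,\rho_0u_0,d_0),\qquad (u,\pa_\nu d)|_{\pa\Om}=(0,0).
\end{equation}
The problem is invariant under the change of scale
\begin{equation}\label{scal}
(\rho,u,P,d)(x,t)\mapsto(\rho,\ell u,\ell^2P,d)(\ell x,\ell^2t),\qquad \Om\mapsto\ell^{-1}\Om,
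\end{equation}
and a norm is called critical if it respects this invariance.

For constant density, we refer to \cite{LL,LLW} for weak solutions, to \cite{HNPS} for strong solutions in bounded domains, and to \cite{Wang,HW} for rough data in the whole space. Li and Wang \cite{LW} studied \eqref{sys}--\eqref{ibc} with
\begin{equation}\label{LWdata}
\rho_0\in W^{1,r},\quad \inf\rho_0>0,\quad u_0\in D_{A_q}^{1-\frac1p,p},\quad d_0\in B^{3(1-\frac1p)}_{q,p},
\end{equation}
where $\frac32\le p<\infty$, $3<q\le r\le\infty$, and $D_{A_q}^{1-1/p,p}$ is a real interpolation space for the Stokes operator in $L^q$. Their results are local existence, global existence below a threshold that depends on $\inf\rho_0$ and $\|\rho_0\|_{W^{1,r}}$, and uniqueness among weak solutions with $d\in L^2_tH^2_x$. Vacuum was allowed for regular data in \cite{WD,DHX,Li}. In particular, J.~Li \cite{Li} treated the Dirichlet problem when the product of the energy and $\|\na u_0\|_{L^2}^2+\|\na^2d_0\|_{L^2}^2$ is small.

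The results that we know for variable density at critical regularity concern the whole space; see \cite{ZLY} for densities in Besov spaces. De Anna \cite{DA} (whose elastic force carries a factor $\rho$) and Wu and Liang \cite{WL} considered densities close to a constant in $L^\infty$. Chen and Wang \cite{CW}, who allow a variable viscosity, proved existence with $\rho_0\in L^\infty$ and $u_0,\na d_0\in\dot H^{1/2}$, and uniqueness with $\rho_0$ in a Besov space and $u_0,\na d_0\in\dot B^{1/2}_{2,1}$.

More is known when $d$ is constant, that is, for the inhomogeneous Navier--Stokes equations. Danchin and Mucha \cite{DM} solved them in bounded domains with $0\le\rho_0\in L^\infty$ and $u_0\in H^1_0$; see \cite{HWang} for $L^2$ velocities in planar domains. In $\R^3$, bounded densities of large variation were combined with small velocities in $\dot B^{1/2}_{2,1}$ in \cite{Zhang,DW} and in $\dot H^{1/2}$ in \cite{HSWZ}. The closest result to ours is that of Hao, Shao, Wei, Zhang and Zhang \cite{HSWZZ}, who reached $\dot B^{1/2}_{2,\infty}(\R^3)$ with vacuum, and proved uniqueness among solutions of the same regularity. Rougher velocities have been treated when the density is nearly constant \cite{HSWZZ}, or positive and $C^1$ \cite{HNSWZZ}.

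In this paper we solve \eqref{sys}--\eqref{ibc} for every bounded nonnegative density, with critical velocity and critical director. The velocity is measured in a class that contains the solenoidal space $B^{1/2}_{2,\infty}$ and ignores the values of $u_0$ in the vacuum. The director is measured in $B^{3/4}_{4,\infty}$. This space contains $W^{1,3}$ and $B^{3/2}_{2,\infty}$, and it is not contained in $H^1$. In the uniqueness statement the competing velocity is only required to satisfy an energy inequality. To our knowledge, the existence result and this form of uniqueness are new even for constant $d$, in a three-dimensional bounded domain. We do not treat the whole space, and we do not recover the larger velocity classes available for regular or nearly constant densities.

Our strategy is as follows. To estimate the solution at time $t$, we compare $u$ on $(0,t)$ with one time-independent field, which approximates $u_0$ at the length scale $\sqrt t$. A single energy estimate then gives the critical bound, with no frequency decomposition and no boundary terms. This is a splitting argument in the spirit of \cite{Cal,Dan}. The director is estimated in $L^4$ by Kato's method \cite{Kato}. In the vacuum $\pa_tu$ is not controlled by the inertia, so we need the time derivative of the elastic stress, which we get from maximal regularity. The higher estimates for $u$ are of the time-weighted type used in \cite{PZZ,DM}. For uniqueness we use the relative energy method (cf.\ \cite{Lions,CSV,Las}) and borrow two ideas: the duality estimate for the difference of two densities from \cite{HSWZ}, and the use of a power rate at $t=0$ to compensate a small nonintegrable Gr\"onwall coefficient from \cite{HSWZZ}. Here such a rate has to be proved for a solution that is only weak.

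Section 2 contains the statements, and Section 3 the linear estimates. Existence and uniqueness on a time interval determined by the data are proved in Section 4. The global solution and its decay are discussed in Section 5, and weak-strong uniqueness in Section 6.

\section{Main Results}

We write $\|\cdot\|_q$ for the norm of $L^q(\Om)$, and $\int$ for the integral over $\Om$. Let $H$ and $V$ be the closures in $L^2$ and $H^1$ of the solenoidal fields in $C_c^\infty(\Om)^3$. Let $A$ be the Stokes operator in $H$, and $S(t)$ the heat semigroup with the Neumann condition. We set
\[
\dot u=\pa_tu+u\cdot\na u,\quad F=\na d\odot\na d,\quad g=|\na d|^2d-u\cdot\na d,\quad I_t=(t/2,t).
\]
A tilde marks the same quantities for a second solution. A number $\hat\rho>0$ is fixed throughout, and the data are measurable functions with
\begin{equation}\label{data}
0\le\rho_0\le\hat\rho,\qquad \sqrt{\rho_0}\,u_0\in L^2(\Om),\qquad |d_0|=1 .
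\end{equation}
For $0<T\le\infty$, their size is given by the critical quantities
\begin{align*}
[u_0]_T&=\sup_{0<t<T}\ \inf_{v\in V}\Big(t^{-\frac14}\|\sqrt{\rho_0}(u_0-v)\|_2+t^{\frac14}\|\na v\|_2\Big),\\
[d_0]_T&=\sup_{0<t<T}t^{\frac18}\|\na S(t)d_0\|_4 .
\end{align*}

\begin{Definition}\label{weak}
A \emph{weak solution} on $[0,T)$ is a triple $(\rho,u,d)$ with $0\le\rho\le\hat\rho$ and $|d|=1$ such that, for every $T'<T$,
\[
u\in L^2(0,T';V),\quad \sqrt\rho\,u\in L^\infty(0,T';L^2),\quad \na d\in L^2(0,T';L^2),
\]
and
\begin{align*}
&\int_0^T\!\!\int\rho(\pa_t\phi+u\cdot\na\phi)=-\int\rho_0\phi(0),\\
&\int_0^T\!\!\int\big(\rho u\cdot(\pa_t\varphi+u\cdot\na\varphi)-(\na u-F):\na\varphi\big)=-\int\rho_0u_0\cdot\varphi(0),\\
&\int_0^T\!\!\int\big(d\cdot\pa_t\psi-\na d:\na\psi+g\cdot\psi\big)=-\int d_0\cdot\psi(0)
\end{align*}
for all $\phi,\varphi,\psi\in C_c^\infty(\overline\Om\times[0,T))$ with $\na\cdot\varphi=0$ and $\varphi|_{\pa\Om}=0$.
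\end{Definition}

\begin{Definition}\label{strong}
A \emph{strong solution} on $[0,T)$ is a weak solution, together with a pressure $P$ of mean zero, such that on every compact interval $I\subset(0,T)$
\[
u\in H^1(I;V)\cap L^2(I;W^{2,4}),\quad P\in L^2(I;W^{1,4}),\quad d\in H^1(I;W^{1,4})\cap L^2(I;W^{3,4}),
\]
and \eqref{sysu} holds almost everywhere, with $\rho\dot u$ as its inertial term. We put
\begin{align*}
\|(u,P,d)\|_{M_T}=\sup_{0<t<T}\Big\{&t^{\frac14}\|\na u(t)\|_2+t^{\frac18}\|\na d(t)\|_4+t^{\frac12}\|\na d(t)\|_\infty\\
&+t^{\frac34}\|(\na\pa_tu,\na\dot u)\|_{L^2(I_t;L^2)}\\
&+t^{\frac58}\|(\na^2u,\na P,\na^3d,\na\pa_td)\|_{L^2(I_t;L^4)}\Big\}.
\end{align*}
\end{Definition}

\begin{Theorem}\label{T1}
There are positive constants $\e_0,\eta,C$, depending only on $\Om$ and $\hat\rho$, with the following property. Let the data satisfy \eqref{data} and
\begin{equation}\label{small}
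[u_0]_T+[d_0]_T\le\e\qquad\text{for some } T\in(0,\infty],\ \e\in(0,\e_0].
\end{equation}
\begin{enumerate}
\item Problem \eqref{sys}--\eqref{ibc} has a strong solution on $[0,T)$, with
\begin{gather}
\|(u,P,d)\|_{M_T}\le C\e,\label{Mb}\\
\|\sqrt{\rho_0}(u(t)-u_0)\|_2\le C\e t^{\frac14},\qquad \|d(t)-d_0\|_4\le C\e t^{\frac38}.\label{init}
\end{gather}
It is the only weak solution $(\tr,\tu,\td)$ with these data such that
\begin{equation}\label{U1}
\td\in C((0,T);W^{1,4}),\qquad \limsup_{t\to0}t^{\frac18}\|\na\td(t)\|_4<\eta,
\end{equation}
and, for almost every $t$,
\begin{equation}\label{U2}
\frac12\|\sqrt{\tr}\,\tu(t)\|_2^2+\int_0^t\|\na\tu\|_2^2\le\frac12\|\sqrt{\rho_0}u_0\|_2^2+\int_0^t\!\!\int\tF:\na\tu .
\end{equation}
\item If $T=\infty$, the solution is global, and there is $d_\infty\in\mathbb S^2$ such that
\begin{equation}\label{decay}
\|\sqrt\rho\,u(t)\|_2+\|d(t)-d_\infty\|_{H^1}\le C\e e^{-\omega t}\qquad(t\ge1).
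\end{equation}
Here $\omega=\min\{\lambda_1/\hat\rho,\mu_1\}$, where $\lambda_1$ is the first eigenvalue of $A$ and $\mu_1$ is the first positive Neumann eigenvalue of $-\Delta$.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{R1}
Let $e$ be a constant vector. The definition of real interpolation spaces, the identity $B^{3/4}_{4,\infty}=(L^4,W^{1,4})_{3/4,\infty}$ and \eqref{S1} below give
\[
[u_0]_\infty\le C\|u_0\|_{(H,V)_{1/2,\infty}},\qquad
[d_0]_\infty\le C\min\big\{\|d_0-e\|_{B^{3/4}_{4,\infty}},\|\na d_0\|_3\big\}.
\]
Also $[u_0]_\infty^2\le\|\sqrt{\rho_0}u_0\|_2\|\na u_0\|_2$ for $u_0\in V$. For data in $V\times W^{1,4}$ we have $[u_0]_T\le T^{1/4}\|\na u_0\|_2$ and $[d_0]_T\le CT^{1/8}\|\na d_0\|_4$. By density, \eqref{small} therefore holds with a small $T$ for \emph{all} $u_0\in D(A^{1/4})$ and $d_0\in W^{1,3}(\Om;\mathbb S^2)$.

The spaces in \eqref{LWdata} embed in $D(A^{1/4})\times W^{1,3}$. Hence part (1) covers all the data of \cite{LW}. Part (2) covers their small data, with a threshold independent of $\inf\rho_0$ and of $\na\rho_0$. (As $|d_0|=1$, the smallness of $d_0$ in \cite{LW} has to be read as that of $d_0-e$.)
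\end{Remark}

\begin{Remark}
The density may be the indicator function of any measurable set. The director may be $d_0=(\sin\theta,0,\cos\theta)$ with $\theta=a\sum_{k\ge1}2^{-3k/4}\sin(2^kx_1)$ and $a\neq0$ small. This map is close to a constant in $C^{3/4}\subset B^{3/4}_{4,\infty}$, and it has infinite elastic energy in every ball.
\end{Remark}

\begin{Remark}
Up to a constant factor, \eqref{small} is necessary for \eqref{Mb}--\eqref{init}. To see this, take $v=u(t)$ in $[u_0]_T$, and apply \eqref{S1} to the two terms of $d_0=d(t)+(d_0-d(t))$.
\end{Remark}

We next consider competitors whose director is only of finite energy. For $d_0\in H^1$, a weak solution is said to have \emph{finite energy} if $\td\in L^\infty(0,T;H^1)$, if
\[
\ttau:=\pa_t\td+\tu\cdot\na\td\ \big(=\Delta\td+|\na\td|^2\td\,\big)
\]
belongs to $L^2(0,T;L^2)$, and if for almost every $t$
\begin{equation}\label{EI}
\frac12\int\big(\tr|\tu|^2+|\na\td|^2\big)(t)+\int_0^t\big(\|\na\tu\|_2^2+\|\ttau\|_2^2\big)\le\frac12\int\big(\rho_0|u_0|^2+|\na d_0|^2\big).
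\end{equation}
In contrast with \cite{LW}, we do not require $\td\in L^2(0,T;H^2)$.

\begin{Theorem}\label{T2}
For $\alpha\in(0,\frac14]$ there is $\e_1>0$, depending only on $\Om,\hat\rho,\alpha$, such that the following holds. Assume \eqref{data}, \eqref{small}, $d_0\in H^{1+\alpha}$ and
\begin{equation}\label{small2}
\limsup_{t\to0}\Big([u_0]_t+[d_0]_t+t^{\frac12}\|\Delta S(t)d_0\|_3\Big)<\e_1 .
\end{equation}
Then every finite energy weak solution on $[0,T)$ with these data equals the strong solution of Theorem \ref{T1}.
\end{Theorem}

The limit in \eqref{small2} is zero if $u_0\in D(A^{1/4})$ and $d_0\in W^{1,3}$. Thus Theorem \ref{T2} applies to all data in $D(A^{1/4})\times H^{3/2}$, and to all data \eqref{LWdata} with $p>\frac32$.

\section{Maximal Regularity}

From now on, $C$ and $c$ depend only on $\Om$, $\hat\rho$ and the exponents involved. The letter $K$ denotes constants that may also depend on the solutions and on a bounded time interval.

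For $v\in H^1_0$, $0\le\rho\le\hat\rho$ and $2\le q\le6$, the inequalities of Sobolev and H\"older give
\begin{equation}\label{sob}
\|v\|_6\le C\|\na v\|_2,\qquad \|\sqrt\rho\,v\|_q\le C\|\sqrt\rho\,v\|_2^{\frac3q-\frac12}\|\na v\|_2^{\frac32-\frac3q}.
\end{equation}
We recall the regularity of the Stokes problem \cite[Chapter IV]{Galdi}.

\begin{Theorem}\label{stokes}
Let $q\in\{2,4\}$ and $f\in L^q$. If $v\in V$ and $\int\na v:\na\varphi=\int f\cdot\varphi$ for all $\varphi\in V$, then $-\Delta v+\na\pi=f$ for some $\pi$, and
\[
\|v\|_{W^{2,q}}+\|\na\pi\|_q\le C\|f\|_q .
\]
\end{Theorem}

Together with the Gagliardo--Nirenberg inequalities, this yields for $v\in V$
\begin{equation}\label{GN}
\begin{gathered}
\|\na^2v\|_2+\|\na v\|_6\le C\|Av\|_2,\qquad \|v\|_\infty\le C\|\na v\|_2^{\frac12}\|Av\|_2^{\frac12},\\
\|\na v\|_\infty\le C\|\na v\|_2^{\frac17}\|\na^2v\|_4^{\frac67}.
\end{gathered}
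\end{equation}
If $f\in W^{3,4}$ has mean zero and $\pa_\nu f=0$, then $\|f\|_{W^{3,4}}\le C\|\na\Delta f\|_4$ by elliptic regularity, since $\Delta f$ has mean zero. Hence, whatever the mean of $f$,
\begin{equation}\label{GNd}
\|\na^2f\|_\infty\le C\|\na f\|_4^{\frac18}\|\na^3f\|_4^{\frac78},\qquad \|\na f\|_\infty\le C\|\na^3f\|_4 .
\end{equation}

On the functions of mean zero in $L^p$, $1<p<\infty$, the Neumann operator $B=-\Delta$ is invertible, generates an exponentially stable analytic semigroup and has maximal regularity. Moreover $D(B^{1/2})$ consists of all functions of mean zero in $W^{1,p}$, with $\|B^{1/2}f\|_p\simeq\|\na f\|_p$; see \cite{Amann,DHP,Seeley}. We use these facts in the following standard form.

\begin{Theorem}\label{heat}
Let $1<p,r<\infty$, $p\le q\le\infty$ and $t>0$. Then
\begin{gather}
\|\na S(t)f\|_q\le Ct^{-\frac32(\frac1p-\frac1q)}\min\big\{t^{-\frac12}\|f\|_p,\|\na f\|_p\big\},\label{S1}\\
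\|\Delta S(t)f\|_p\le Ct^{-1}\|f\|_p,\qquad \|\na^kS(t)f\|_p\le Ct^{-\frac{k-1}2}\|\na f\|_p\quad(k=2,3),\label{S2}\\
\|S(t)f\|_\infty\le C\big(1+t^{-\frac3{2p}}\big)\|f\|_p .\label{S3}
\end{gather}
If $z(t)=\int_a^tS(t-s)f(s)\,ds$, then for $k=0,1$, with $C$ independent of $a<b$,
\begin{equation}\label{MR}
\|(\na^k\pa_tz,\na^{k+2}z)\|_{L^r(a,b;L^p)}\le C\|\na^kf\|_{L^r(a,b;L^p)} .
\end{equation}
\end{Theorem}

The case $k=1$ of \eqref{MR} is the case $k=0$ applied to $B^{1/2}z$. From \eqref{S2} we also get, for $t<T$,
\begin{equation}\label{S4}
\|S(t)f-f\|_4\le C\int_0^ts^{-\frac12}\|\na S(s/2)f\|_4\,ds\le C[f]_T\,t^{\frac38}.
\end{equation}

\begin{Remark}\label{dil}
The inequalities \eqref{sob}, \eqref{GN}, \eqref{S1}, \eqref{S2} and \eqref{MR} are homogeneous. They hold with the same constants in all dilates of $\Om$.
\end{Remark}

The density of a weak solution will always be taken weakly-$*$ continuous in time. By approximation, the continuity equation gives
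\begin{equation}\label{tra}
\int\rho\phi\,\Big|_s^t=\int_s^t\!\!\int\rho(\pa_t\phi+u\cdot\na\phi)
\end{equation}
for $\phi\in W^{1,1}(s,t;L^1)\cap L^2(s,t;W^{1,6/5})$. By \eqref{sob} we have $\int_0^t\|\rho u\|_3\le Kt^{3/4}$. Consequently, for time-independent $\phi\in W^{1,3/2}$ and $z\in V$,
\begin{equation}\label{tra2}
\Big|\int(\rho(t)-\rho_0)\phi\Big|\le Kt^{\frac34}\|\na\phi\|_{\frac32},\qquad
\Big|\int(\rho(t)-\rho_0)|z|^2\Big|\le Kt^{\frac34}\|\na z\|_2^2 .
\end{equation}

\begin{Lemma}\label{gron}
Let $\kappa>0$. Suppose that $\gamma\ge0$, $0\le\Phi(t)\le Kt^\kappa$ and $\Phi(t)\le\int_0^t\gamma\Phi$ on $(0,t_0)$. If $\sup_{t<t_0}\int_{I_t}\gamma<1-2^{-\kappa}$, then $\Phi=0$ on $(0,t_0)$.
\end{Lemma}

\begin{proof}
Put $N=\sup t^{-\kappa}\Phi(t)<\infty$. Splitting $(0,t)$ into the intervals $I_{2^{-j}t}$, $j\ge0$, gives $N\le N(1-2^{-\kappa})^{-1}\sup_t\int_{I_t}\gamma$. Hence $N=0$.
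\end{proof}

\section{Local Existence}

This section proves part (1) of Theorem \ref{T1}. No constant $C$ depends on $T$, and $T=\infty$ is allowed. The number $\e_0\le1$ will be decreased finitely many times.

\subsection{Construction of approximate solutions}

Fix $0<h<\min\{1,T\}$. For every $t\in(0,T)$ choose $v^t\in V$ with
\[
t^{-\frac14}\|\sqrt{\rho_0}(u_0-v^t)\|_2+t^{\frac14}\|\na v^t\|_2\le2\e .
\]
Let $\mathbb P_m$ be the orthogonal projection of $H$ onto the span $V_m$ of the first $m$ eigenfunctions of $A$. It is a contraction in $V$, and $\mathbb P_mv\to v$ in $L^2$ uniformly on bounded subsets of $V$. The fields $v^t$, $t\ge h$, are bounded in $V$. We can therefore choose $m\ge1/h$ and $\rho_0^h\in C^\infty(\overline\Om)$ such that $0<\rho_0^h\le\hat\rho$ on $\overline\Om$, $\|\rho_0^h-\rho_0\|_1\le h$, and
\[
\big\|(\rho_0^h)^{\frac12}\mathbb P_mv^t-\sqrt{\rho_0}\,v^t\big\|_2\le\e h^{\frac14}\qquad(h\le t<T).
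\]
Set $u_0^h=\mathbb P_mv^h$. Then $(\rho_0^h)^{1/2}u_0^h\to\sqrt{\rho_0}u_0$ in $L^2$ as $h\to0$. For each $t\in(0,T)$, the field $v=\mathbb P_mv^{\max\{t,h\}}\in V_m$ satisfies
\begin{equation}\label{comp}
\big\|(\rho_0^h)^{\frac12}(u_0^h-v)\big\|_2\le6\e t^{\frac14},\qquad \|\na v\|_2\le2\e t^{-\frac14}.
\end{equation}

For the director, put $b=S(h)d_0$; as in \cite{Wang}, it stays close to the sphere. Indeed, the equation for $|S(s)d_0|^2$ and \eqref{S3} give
\[
0\le1-|b|^2=2\int_0^hS(h-s)|\na S(s)d_0|^2\,ds\le C\e^2\int_0^h(h-s)^{-\frac34}s^{-\frac14}\,ds\le C\e^2 .
\]
So $|b|\ge\frac12$, and $d_0^h=b/|b|$ is smooth. We have $|\na d_0^h|\le2|\na b|$ and $|d_0^h-b|\le|d_0-b|$. With \eqref{S4}, this gives
\[
\|\na d_0^h\|_4\le2\e h^{-\frac18},\qquad \|d_0^h-d_0\|_4\le C\e h^{\frac38}.
\]
Apply \eqref{S1} to $d_0^h$ for $t\le h$, and to $d_0^h-d_0$ for $t>h$. It follows that
\begin{equation}\label{compd}
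[d_0^h]_T\le C\e .
\end{equation}

The approximate solution $(\rho,u,d)$, with $u(t)\in V_m$ and initial value $(\rho_0^h,u_0^h,d_0^h)$, is defined by
\begin{gather}
\pa_t\rho+u\cdot\na\rho=0,\qquad d(t)=S(t)d_0^h+\int_0^tS(t-s)g(s)\,ds,\label{Ga}\\
\int\rho\dot u\cdot\varphi+\int\na u:\na\varphi=\int F:\na\varphi\qquad(\varphi\in V_m).\label{Gb}
\end{gather}
By the method of characteristics, $\rho$ is $C^1$, lies between $\min\rho_0^h$ and $\hat\rho$, and depends in the uniform norm in a locally Lipschitz way on $u\in C([0,t_0];V_m)$. Equation \eqref{Gb} is an ordinary differential system with a uniformly positive mass matrix. The maps $(u,d)\mapsto F,g$ are Lipschitz from bounded subsets of $V_m\times W^{1,4}$ to $L^2$, and $\|S(t)\|_{L^2\to W^{1,4}}\le Ct^{-7/8}$ for $t\le1$. The contraction principle in $C([0,t_0];V_m\times W^{1,4})$ thus gives a solution, which continues as long as it is bounded in $V_m\times W^{1,4}$.

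The function $\phi=|d|^2-1$ solves $\pa_t\phi+u\cdot\na\phi-\Delta\phi=2|\na d|^2\phi$ with zero initial and Neumann data. Since
\[
2\int|\na d|^2\phi^2\le2\|\na d\|_4^2\|\phi\|_4^2\le\|\na\phi\|_2^2+K\|\phi\|_2^2,
\]
Gr\"onwall's inequality shows that $|d|=1$.

\subsection{Uniform estimates}

\begin{Proposition}\label{P}
If $\e_0$ is small, the approximate solution exists on $[0,T)$. For $0<t<T$ it satisfies
\begin{equation}\label{unif}
\begin{split}
&t^{\frac14}\|\na u(t)\|_2+t^{\frac18}\|\na d(t)\|_4+t^{\frac12}\|\na d(t)\|_\infty+t^{\frac34}\|(\na\pa_tu,\na\dot u)\|_{L^2(I_t;L^2)}\\
&\qquad+t^{\frac58}\|(\rho\dot u,\na\cdot F,\na^3d,\na\pa_td)\|_{L^2(I_t;L^4)}\le C\e
\end{split}
\end{equation}
and
\begin{equation}\label{inith}
\big\|(\rho_0^h)^{\frac12}(u(t)-u_0^h)\big\|_2\le C\e t^{\frac14}.
\end{equation}
\end{Proposition}

\begin{proof}
Let $\eta_0\in(0,1]$ be the constant fixed in Step 1. Suppose that, for some $T'<T$,
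\begin{equation}\label{boot}
t^{\frac14}\|\na u(t)\|_2+t^{\frac18}\|\na d(t)\|_4\le\eta_0\qquad(0<t\le T').
\end{equation}
This is true for small $T'$. We shall prove \eqref{unif} on $(0,T']$, with $C$ independent of $T'$ and $h$. If $C\e_0\le\eta_0/2$, continuity and the continuation criterion then give \eqref{unif} on $(0,T)$.

\smallskip
\emph{Step 1: the gradient of the director.}
Let $X_q=\sup_{t\le T'}t^{\frac12-\frac3{2q}}\|\na d(t)\|_q$. For $4\le q<\infty$,
\[
\big\||\na d|^2\big\|_{\frac q2}\le X_q^2\,t^{-1+\frac3q},\qquad
\|u\cdot\na d\|_{\frac{6q}{q+6}}\le C\eta_0X_q\,t^{-\frac34+\frac3{2q}} .
\]
Insert these bounds in \eqref{Ga}, and use \eqref{S1} and \eqref{compd}. The time integrals converge if $r\ge q$, $\frac2q-\frac1r<\frac13$ and $\frac1q-\frac1r<\frac16$, and then
\[
X_r\le C\e+C(X_q+\eta_0)X_q .
\]
Take first $q=r=4$. As $X_4\le\eta_0$, a small $\eta_0$ gives $X_4\le C\e$. Then take $(q,r)=(4,5),(5,12),(12,\infty)$ in turn. By interpolation and H\"older's inequality,
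\begin{equation}\label{Xq}
X_q\le C\e\quad(4\le q\le\infty),\qquad \|g(t)\|_q\le C\e t^{-1+\frac3{2q}}\quad\big(\tfrac{12}5\le q\le6\big).
\end{equation}
In particular $\|F(t)\|_2\le C\e^2t^{-1/4}$.

\smallskip
\emph{Step 2: the critical energy estimate.}
Fix $t\le T'$, and let $v$ be the corresponding field in \eqref{comp}. It does not depend on the running time. Testing \eqref{Gb} with $w=u-v$ on $(0,t)$ gives
\[
\frac12\frac d{ds}\|\sqrt\rho\,w\|_2^2+\|\na w\|_2^2=\int(F-\na v):\na w-\int\rho(u\cdot\na v)\cdot w .
\]
By \eqref{sob}, the last integral is at most
\[
C\big(\|\na w\|_2+\|\na v\|_2\big)\|\na v\|_2\|\sqrt\rho\,w\|_2^{\frac12}\|\na w\|_2^{\frac12}.
\]
Young's inequality yields
\[
\frac d{ds}\|\sqrt\rho\,w\|_2^2+\|\na w\|_2^2\le C\big(\|F\|_2^2+\|\na v\|_2^2+\|\na v\|_2^4\|\sqrt\rho\,w\|_2^2\big).
\]
Since $t\|\na v\|_2^4\le C\e^4$, we conclude that
\begin{equation}\label{L2}
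\|\sqrt{\rho(t)}(u(t)-v)\|_2^2+\int_0^t\|\na u\|_2^2\le C\e^2t^{\frac12}.
\end{equation}

The estimates of Steps 3--5 are invariant under \eqref{scal}, and their proofs use only the inequalities of Remark \ref{dil}. It is therefore enough to prove each of them for $t=1$. Once proved for all $t$, an estimate may be used on $(\frac14,1)$, which is the union of two intervals $I_t$. On that interval, $\|\na u\|_2\le C$ by \eqref{boot}. We introduce
\[
W=\sup_{t\le T'}t^{\frac14}\|Au\|_{L^2(I_t;L^2)},
\]
which is finite because $u\in C([0,T'];V_m)$.

\smallskip
\emph{Step 3: higher derivatives of the director.}
For $s\in I_1$ write
\[
d(s)=S(s-\tfrac14)d(\tfrac14)+\int_{1/4}^sS(s-s')g(s')\,ds'.
\]
By \eqref{S2}, the second and third derivatives of the first term are bounded in $L^4$ by $C\e$. Hence \eqref{Xq} and \eqref{MR} with $k=0$ give
\begin{equation}\label{d2}
t^{\frac38}\|\na^2d\|_{L^4(I_t;L^4)}\le C\e .
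\end{equation}
On $(\frac14,1)$ we have, by \eqref{GN} and \eqref{Xq},
\begin{align*}
\|\na g\|_4&\le C\Big(\big(\|\na d\|_\infty+\|u\|_\infty\big)\|\na^2d\|_4+\|\na d\|_{12}^3+\|\na u\|_4\|\na d\|_\infty\Big)\\
&\le C\big(1+\|Au\|_2^{\frac12}\big)\|\na^2d\|_4+C\e\big(1+\|Au\|_2\big).
\end{align*}
With \eqref{d2}, this gives $\|\na g\|_{L^2(1/4,1;L^4)}\le C\e(1+W)$. By \eqref{MR} with $k=1$,
\begin{equation}\label{d3}
t^{\frac58}\|(\na^3d,\na\pa_td)\|_{L^2(I_t;L^4)}\le C\e(1+W).
\end{equation}
Since $|\na\cdot F|\le C|\na d||\na^2d|$ and $|\pa_tF|\le C|\na d||\na\pa_td|$, we obtain for $t=1$
\begin{equation}\label{Ft}
\begin{gathered}
\|\na\cdot F\|_{L^4(1/4,1;L^2\cap L^4)}\le C\e^2,\\
\|\pa_tF\|_{L^2(1/4,1;L^2)}\le C\e^2(1+W).
\end{gathered}
\end{equation}

\smallskip
\emph{Step 4: the gradient of the velocity.}
We have $\|u\cdot\na u\|_2\le C\|\na u\|_2^{3/2}\|Au\|_2^{1/2}$. Testing \eqref{Gb} with $Au\in V_m$ therefore gives
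\begin{equation}\label{Au}
\|Au\|_2\le C\big(\|\sqrt\rho\,\pa_tu\|_2+\|\na u\|_2^3+\|\na\cdot F\|_2\big).
\end{equation}
Let $G=\frac12\|\na u\|_2^2-\int F:\na u$, so that
\[
\tfrac14\|\na u\|_2^2-\|F\|_2^2\le G\le\|\na u\|_2^2+\|F\|_2^2 .
\]
Testing with $\pa_tu$ gives
\[
G'+\|\sqrt\rho\,\pa_tu\|_2^2=-\int\rho(u\cdot\na u)\cdot\pa_tu-\int\pa_tF:\na u .
\]
By \eqref{Au} and the bound $\|\na u\|_2\le C$, we get on $(\frac14,1)$
\[
G'+c\big(\|\sqrt\rho\,\pa_tu\|_2^2+\|Au\|_2^2\big)\le C\big(\|\na u\|_2^2+\|\na\cdot F\|_2^2+\|\pa_tF\|_2^2\big).
\]
Multiply by $s-\frac14$, integrate over $(\frac14,1)$, and use \eqref{L2} and \eqref{Ft}. After undoing the scaling, the result is
\begin{equation}\label{H1}
t^{\frac14}\|\na u(t)\|_2+t^{\frac14}\|(\sqrt\rho\,\pa_tu,Au)\|_{L^2(I_t;L^2)}\le C\e+C\e^2(1+W).
\end{equation}
For small $\e_0$ this gives $W\le C\e$. The right-hand sides of \eqref{d3} and \eqref{H1} are then at most $C\e$.

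\smallskip
\emph{Step 5: the acceleration.}
By \eqref{Gb} and \eqref{Ft}, $u$ is locally $H^2$ in time for $t>0$. Differentiate \eqref{Gb} in time and test with $u_t=\pa_tu$. The transport equation gives
\[
\frac12\frac d{ds}\|\sqrt\rho\,u_t\|_2^2+\|\na u_t\|_2^2
=-\int\rho u\cdot\na(\dot u\cdot u_t)-\int\rho(u_t\cdot\na u)\cdot u_t+\int\pa_tF:\na u_t .
\]
The terms are controlled through \eqref{sob} and \eqref{GN}:
\begin{gather*}
\int\rho\big(|u||u_t||\na u_t|+|\na u||u_t|^2\big)\le C\|\na u\|_2\|\sqrt\rho\,u_t\|_2^{\frac12}\|\na u_t\|_2^{\frac32},\\
\int\big(|u||\na u|^2|u_t|+|u|^2|\na^2u||u_t|+|u|^2|\na u||\na u_t|\big)\le C\|\na u\|_2^2\|Au\|_2\|\na u_t\|_2 .
\end{gather*}
Thus, on $(\frac14,1)$,
\[
\frac d{ds}\|\sqrt\rho\,u_t\|_2^2+\|\na u_t\|_2^2\le C\big(\|\sqrt\rho\,u_t\|_2^2+\|Au\|_2^2+\|\pa_tF\|_2^2\big).
\]
Multiplying again by $s-\frac14$ and integrating, we find
\[
\|\sqrt\rho\,u_t\|_{L^\infty(I_1;L^2)}+\|\na u_t\|_{L^2(I_1;L^2)}\le C\e .
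\]
By \eqref{Au} and \eqref{Ft}, $\|Au\|_{L^4(I_1;L^2)}\le C\e$. Finally, $\dot u\in H^1_0$, and
\[
\|\na(u\cdot\na u)\|_2\le C\|\na u\|_2^{\frac12}\|Au\|_2^{\frac32},\qquad
\|\rho\dot u\|_4\le C\|\sqrt\rho\,\dot u\|_2^{\frac14}\|\na\dot u\|_2^{\frac34}.
\]
These give the bounds for $\na\dot u$ and $\rho\dot u$, and complete the proof of \eqref{unif}.

\smallskip
\emph{Step 6: the initial value.}
With $t$ and $v$ as in Step 2, let $z=u(t)-v$ and $y(s)=\int\rho(s)|z|^2$. Then $\|\na z\|_2\le C\e t^{-1/4}$, and $y(t)\le C\e^2t^{1/2}$ by \eqref{L2}. By \eqref{sob},
\[
|y'|=2\Big|\int\rho(u\cdot\na z)\cdot z\Big|\le C\|\na u\|_2\|\na z\|_2^{\frac32}y^{\frac14}.
\]
So $Y=\max_{[0,t]}y$ satisfies $Y\le C\e^2t^{1/2}+C\e^{5/2}t^{3/8}Y^{1/4}$. Hence $y(0)\le C\e^2t^{1/2}$, and \eqref{inith} follows from \eqref{comp}.
\end{proof}

\subsection{The limit is a solution}

Denote the approximate solutions by $(\rho^h,u^h,d^h)$. Testing \eqref{Gb} with $u^h$ bounds $(\rho^h)^{1/2}u^h$ in $L^\infty(0,T';L^2)$ for every $T'<T$. On a compact interval $I\subset(0,T)$, Proposition \ref{P} and the equation for $d^h$ bound $u^h$ in $H^1(I;V)$, and $d^h$ in $H^1(I;W^{1,4})\cap L^2(I;W^{3,4})$. By the Aubin--Lions lemma, along a sequence $h\to0$,
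\[
u^h\to u\ \text{ in }C(I;L^4),\qquad d^h\to d\ \text{ in }C(I;L^4)\cap L^2(I;W^{1,4}),
\]
for all such $I$, and $\rho^h\rightharpoonup\rho$ weakly-$*$ in $L^\infty$. The bounds $C\e t^{-1/4}$ and $C\e t^{-1/8}$ in \eqref{unif} are square integrable at zero. Hence $(u^h,\na d^h)\to(u,\na d)$ in $L^2(0,T';L^4)$, and $(u^h\otimes u^h,F^h,g^h)$ converges to $(u\otimes u,F,g)$ in $L^1(0,T';L^2)$.

We can now pass to the limit in the identities of Definition \ref{weak}. In the second one we first take $\varphi$ with values in a fixed $V_k$, and then use that $\mathbb P_k\varphi\to\varphi$ in $C^1([0,T'];V)$. So $(\rho,u,d)$ is a weak solution.

By \eqref{tra} with $\phi=u\cdot\varphi$, we have $\pa_t(\rho u)+\na\cdot(\rho u\otimes u)=\rho\dot u$ in distributions. Therefore $\rho^h\dot u^h\rightharpoonup\rho\dot u$, and all the bounds in \eqref{unif} pass to the limit. For almost every $t$, Theorem \ref{stokes} with $f=-\rho\dot u-\na\cdot F$ provides the pressure and the bounds for $\na^2u$ and $\na P$. This proves \eqref{Mb}.

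The estimates \eqref{Xq} hold for the limit, and
\begin{equation}\label{duh}
d(t)=S(t)d_0+\int_0^tS(t-s)g(s)\,ds .
\end{equation}
The first bound in \eqref{init} follows from \eqref{inith}. The second follows from \eqref{duh}, \eqref{S4} and $\|g\|_4\le C\e t^{-5/8}$. From \eqref{Mb}, \eqref{GN} and \eqref{GNd} we also get
\begin{equation}\label{dyad}
\int_{I_t}\big(\|\na u\|_\infty+\|\na^2d\|_\infty+\|\na d\|_\infty^2+s^{\frac32}\|\na\dot u\|_2^2\big)\,ds\le C\e\qquad(0<t<T).
\end{equation}

Testing the momentum equation with $u$ on $(s,t)$, $s>0$, gives the kinetic energy identity. By \eqref{tra2} with $z=u(s)$ and by \eqref{init}, $\|\sqrt\rho\,u(s)\|_2\to\|\sqrt{\rho_0}u_0\|_2$ as $s\to0$. So $(\rho,u,d)$ satisfies \eqref{U2} with equality. It satisfies \eqref{U1} as soon as $C\e_0<\eta$.

\subsection{Uniqueness}

Let $(\tr,\tu,\td)$ be a weak solution with the same data, and put
\[
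\sigma=\tr-\rho,\qquad w=\tu-u,\qquad \delta=\td-d,
\]
\[
J=\int\sigma\dot u\cdot w+\int\tr(w\cdot\na u)\cdot w,\qquad
\Phi(t)=\esssup_{s<t}\|\sqrt{\tr}\,w(s)\|_2^2+\int_0^t\|\na w\|_2^2 .
\]
The next two lemmas will be used again in Section 6. The first adapts an argument of \cite{HSWZ}.

\begin{Lemma}\label{LJ}
For $\phi\in W^{1,3/2}$ and $0<t<T$,
\begin{equation}\label{sig}
\Big|\int\sigma(t)\phi\Big|\le Ct^{\frac34}\Phi(t)^{\frac12}\|\na\phi\|_{\frac32}.
\end{equation}
Consequently $|J|\le\frac14\|\na w\|_2^2+\gamma_1\Phi$, where $\gamma_1=C\big(t^{3/2}\|\na\dot u\|_2^2+\|\na u\|_\infty\big)$.
\end{Lemma}

\begin{proof}
We may assume that $\phi$ is smooth. For positive times, $u$ has a bi-Lipschitz measure-preserving flow on $\overline\Om$. Let $\phi^s$, $0<s\le t$, solve $\pa_s\phi^s+u\cdot\na\phi^s=0$ with $\phi^t=\phi$. If $\e_0$ is small, the integral in \eqref{dyad} is at most $\frac14\ln2$. Then
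\[
\|\na\phi^s\|_{\frac32}\le\exp\Big(\int_s^t\|\na u\|_\infty\Big)\|\na\phi\|_{\frac32}\le(2t/s)^{\frac14}\|\na\phi\|_{\frac32}.
\]
By \eqref{tra} for both densities,
\[
\int\sigma(t)\phi=\int\sigma(s_0)\phi^{s_0}+\int_{s_0}^t\!\int\tr w\cdot\na\phi^s .
\]
The first term on the right is $O(s_0^{3/4-1/4})$ by \eqref{tra2}. Let $s_0\to0$. By \eqref{sob} and H\"older's inequality,
\[
\int_0^t(t/s)^{\frac14}\|\tr w\|_3\,ds\le C\Phi(t)^{\frac14}\int_0^t(t/s)^{\frac14}\|\na w\|_2^{\frac12}\,ds\le Ct^{\frac34}\Phi(t)^{\frac12}.
\]
This proves \eqref{sig}. To bound $J$, take $\phi=\dot u\cdot w$, for which $\|\na\phi\|_{3/2}\le C\|\na\dot u\|_2\|\na w\|_2$.
\end{proof}

\begin{Lemma}\label{LQ}
Assume that $\|\na\td(t)\|_2^2\le Kt^{-1/4}$ on $(0,T')$, for each $T'<T$. Then
\[
Q=\frac12\int\rho_0|u_0|^2+\frac12\int\tr|u|^2-\int\tr\tu\cdot u
\]
agrees almost everywhere with a locally absolutely continuous function on $(0,T)$, and
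\begin{equation}\label{Qp}
Q'=-J+\|\na\tu\|_2^2-\|\na w\|_2^2-\int F:\na w-\int\tF:\na u .
\end{equation}
Moreover $|Q(s)|\le Ks^{1/8}$ for small $s$.
\end{Lemma}

\begin{proof}
Write $q(t;U)=\frac12\int\tr(t)|U|^2-\int(\tr\tu)(t)\cdot U$. Use $U$ as a test function in the momentum equation for $\tu$, and $\frac12|U|^2$ in \eqref{tra}. For almost all $s<t$,
\begin{equation}\label{q}
q(\cdot\,;U)\Big|_s^t=\int_s^t\!\!\int\Big(-\tr(\pa_tU+\tu\cdot\na U)\cdot(\tu-U)+(\na\tu-\tF):\na U\Big).
\end{equation}
This holds for $U\in H^1(s,t;V)\cap L^2(s,t;W^{2,4})$, as one sees by smoothing $U$ with the Stokes semigroup and in time. For time-independent $U\in V\cap W^{2,4}$ we may take $s=0$, with $(\tr\tu)(0)=\rho_0u_0$. By separability, the exceptional set of times can then be chosen independent of $U$.

Take $U=u$. We have $\pa_tu+\tu\cdot\na u=\dot u+w\cdot\na u$ and $\int\rho\dot u\cdot w=\int(F-\na u):\na w$. Also $\na u:\na w+\na\tu:\na u=|\na\tu|^2-|\na w|^2$. This gives \eqref{Qp}.

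For the last assertion, let $s$ be small. By \eqref{Mb}, \eqref{init} and \eqref{dyad}, there is $s_1\in I_{\sqrt s}$ such that $U=u(s_1)$ belongs to $W^{2,4}$ and
\[
\|\na U\|_\infty\le Cs^{-\frac12},\qquad \|\na U\|_2\le Cs^{-\frac18},\qquad \|\sqrt{\rho_0}(U-u_0)\|_2\le Cs^{\frac18}.
\]
Apply \eqref{q} on $(0,s)$ to this fixed field:
\begin{align*}
\Big|\frac12\int\rho_0|u_0|^2+q(s;U)\Big|
&\le\frac12\|\sqrt{\rho_0}(U-u_0)\|_2^2+Ks\|\na U\|_\infty(1+\|U\|_2)\\
&\quad+Ks^{\frac12}\|\na U\|_2+Ks^{\frac34}\|\na U\|_\infty\ \le\ Ks^{\frac14}.
\end{align*}
The field $z=u(s)-U$ satisfies $\|\sqrt{\rho_0}\,z\|_2\le Cs^{1/8}$ and $\|\na z\|_2\le Cs^{-1/4}$. By \eqref{tra2} for $\tr$, we get $\|\tr(s)^{1/2}z\|_2\le Ks^{1/8}$ and $\|\tr(s)^{1/2}U\|_2\le K$. Hence
\[
|q(s;u(s))-q(s;U)|=\Big|\frac12\int\tr|z|^2+\int\tr(U-\tu)\cdot z\Big|\le Ks^{\frac18}.\qedhere
\]
\end{proof}

Assume now \eqref{U1} and \eqref{U2}. Choose $0<t_0<\min\{1,T\}$ with $t^{1/8}\|\na\td\|_4\le\eta$ on $(0,t_0)$. We take $\e_0$ so small, in terms of $\eta$, that $t^{1/8}\|\na d\|_4+t^{1/4}\|u\|_6<\eta$.

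We first estimate the directors. The function
\[
a(t)=t^{-\frac14}\big(\|\delta(t)\|_\infty+t^{\frac18}\|\na\delta(t)\|_4\big)
\]
is in $L^2(0,t_0)$, because the bracket is bounded. As $\tilde g\in L^1(0,t_0;L^2)$, Duhamel's formula holds for $\td$. So $\delta(t)=\int_0^tS(t-s)(g_1+g_2)\,ds$, with
\[
g_1=|\na\td|^2\td-|\na d|^2d,\qquad g_2=-w\cdot\na\td-u\cdot\na\delta .
\]
For $\eta\le1$, H\"older's inequality gives
\[
\|g_1\|_2+\|\tF-F\|_2\le C\eta\,a,\qquad \|g_2\|_{\frac{12}5}\le C\eta\,s^{-\frac18}\big(a+\|\na w\|_2\big).
\]
By \eqref{S1} and \eqref{S3}, after the substitution $s=\theta t$,
\[
a(t)\le C\eta\int_0^1(1-\theta)^{-\frac78}\theta^{-\frac18}\big(a+\|\na w\|_2\big)(\theta t)\,d\theta .
\]
We use Minkowski's inequality and $\|f(\theta\,\cdot)\|_{L^2(0,t)}\le\theta^{-1/2}\|f\|_{L^2(0,t)}$. The integral in $\theta$ converges. Fixing $\eta$ small, we obtain for $t\le t_0$
\begin{equation}\label{a}
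\int_0^ta^2\le\int_0^t\|\na w\|_2^2,\qquad \int_0^t\|\tF-F\|_2\|\na w\|_2\le\frac14\int_0^t\|\na w\|_2^2 .
\end{equation}

Next set
\[
\Psi(t)=Q(t)+\int_0^t\Big(\|\na w\|_2^2-\|\na\tu\|_2^2+\int\tF:\na\tu\Big).
\]
By \eqref{U2} and \eqref{Qp},
\[
\frac12\|\sqrt{\tr}\,w(t)\|_2^2+\int_0^t\|\na w\|_2^2\le\Psi(t),\qquad \Psi'=-J+\int(\tF-F):\na w .
\]
We have $|\na w|^2-|\na\tu|^2=|\na u|^2-2\na u:\na\tu$, and $\int_0^s(\|\na u\|_2^2+\|\tF\|_2^2)\le Cs^{1/2}$. With Lemma \ref{LQ}, this shows that $\Psi(s)\le Ks^{1/8}$, and so $\Phi(s)\le Ks^{1/8}$.

Integrate $\Psi'$ from $s$ to $t$, use Lemma \ref{LJ} and \eqref{a}, and let $s\to0$. We get
\[
\Phi(t)\le4\int_0^t\gamma_1\Phi\qquad(0<t<t_0).
\]
By \eqref{dyad}, Lemma \ref{gron} applies with $\kappa=\frac18$ if $\e_0$ is small. Thus $w=0$ on $(0,t_0)$. Then $\delta=0$ by \eqref{a}, and $\sigma=0$ by \eqref{sig}.

Finally, suppose that the maximal interval of coincidence is $(0,t_*)$ with $t_*<T$. On $[t_*,T)$, both triples are weak solutions with the data $(\rho,u,d)(t_*)\in L^\infty\times V\times W^{1,4}$. Both satisfy \eqref{U1} with the origin of time at $t_*$. They also satisfy \eqref{U2} from $t_*$, because equality holds in \eqref{U2} up to $t_*$. By Remark \ref{R1}, the new data satisfy \eqref{small} on a short interval. By what we have just proved, both triples agree for a short time with the solution constructed from these data. This contradicts the choice of $t_*$, and part (1) of Theorem \ref{T1} is proved.

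\section{Global Existence}

If \eqref{small} holds with $T=\infty$, the solution of Section 4 is global and satisfies \eqref{Mb} on $(0,\infty)$. It remains to prove \eqref{decay}.

Let $\tau=\Delta d+|\na d|^2d=\pa_td+u\cdot\na d$. Since $|d|=1$,
\begin{equation}\label{tau}
\tau\cdot d=0,\qquad d\cdot\Delta d=-|\na d|^2,\qquad |\tau|^2=|\Delta d|^2-|\na d|^4 .
\end{equation}
We have $\na\cdot F=\frac12\na|\na d|^2+(\Delta d\cdot\pa_id)_i$, and therefore
\begin{equation}\label{stress}
\int(v\cdot\na d)\cdot\Delta d=-\int F:\na v\qquad(v\in V).
\end{equation}
Test the momentum equation with $u$ and the director equation with $-\Delta d$. For $E=\frac12\int(\rho|u|^2+|\na d|^2)$ and $t>0$, this gives
\[
E'+\|\na u\|_2^2+\|\tau\|_2^2=0 .
\]
Now $\|\na u\|_2^2\ge\lambda_1\hat\rho^{-1}\|\sqrt\rho\,u\|_2^2$. By \eqref{tau}, $\|\tau\|_2^2\ge(\mu_1-\|\na d\|_\infty^2)\|\na d\|_2^2$. Hence
\[
E'\le-2\big(\omega-\|\na d\|_\infty^2\big)E .
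\]
By \eqref{Mb} and the second inequality in \eqref{GNd}, $E(1)\le C\e^2$ and
\[
\int_1^\infty\|\na d\|_\infty^2\le C\sum_{j\ge1}\int_{I_{2^j}}\|\na^3d\|_4^2\le C\e^2\sum_{j\ge1}2^{-\frac{5j}4}.
\]
Thus $E(t)\le C\e^2e^{-2\omega t}$ for $t\ge1$. Since $\frac d{dt}\int d=\int|\na d|^2d$, the mean of $d$ converges to a vector $d_\infty$, with error at most $C\e^2e^{-2\omega t}$. Poincar\'e's inequality gives \eqref{decay}, and $|d_\infty|=1$ because $|d|=1$. This completes the proof of Theorem \ref{T1}.

\section{Weak-Strong Uniqueness}

We now prove Theorem \ref{T2}, taking $\e_1\le\e_0$. By \eqref{small2} and the uniqueness in Theorem \ref{T1}, there is $0<t_0<\min\{1,T\}$ such that \eqref{Xq} and \eqref{dyad} hold on $(0,t_0)$ with $\e_1$ in place of $\e$, and $\|\Delta S(t)d_0\|_3\le\e_1t^{-1/2}$ there. We need two more estimates for the strong solution.

\begin{Lemma}\label{Ld}
For $0<t<t_0$,
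\[
\int_{I_t}\|\Delta d\|_3^2\le C\e_1^2,\qquad \|\na(d(t)-d_0)\|_2^2+\int_0^t\|\Delta d\|_2^2\le Kt^\alpha .
\]
\end{Lemma}

\begin{proof}
We use \eqref{duh}. The first bound is clear for $S(\cdot)d_0$. Split the integral term at time $t/4$, and recall that $\|g(s)\|_3\le C\e_1s^{-1/2}$. On $I_t$, the Laplacian of the part over $(0,t/4)$ is bounded in $L^3$ by $C\e_1t^{-1/2}$, by \eqref{S2}. The other part is controlled by \eqref{MR}, since $\int_{t/4}^t\|g\|_3^2\le C\e_1^2$.

The second bound holds for $S(t)d_0$ by the spectral theorem, because $B^{(1+\alpha)/2}d_0\in L^2$ when $d_0\in H^{1+\alpha}$ and $\alpha<\frac12$. For the integral term, the energy inequality for the heat equation gives the bound
\[
\int_0^t\|g\|_2^2\le C\int_0^t\|g\|_{\frac{12}5}^2\le Ct^{\frac14}\le Ct^\alpha .\qedhere
\]
\end{proof}

Let $(\tr,\tu,\td)$ be a finite energy weak solution. We keep the notation $\sigma,w,\delta,J,Q$ of Section 4; Lemmas \ref{LJ} and \ref{LQ} apply. The derivative $\pa_t\td=\ttau-\tu\cdot\na\td$ lies in $L^2(0,T';L^{3/2})$. So $\td(0)=d_0$ and, as $|\td|=1$, $\ttau\cdot\td=0$. For almost every $t$ and all $\psi\in W^{1,4}$, the weak formulation gives
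\begin{equation}\label{ell}
\int\na\td:\na\psi=\int\big(|\na\td|^2\td-\ttau\big)\cdot\psi .
\end{equation}
Define
\[
R=\frac12\|\na d_0\|_2^2+\frac12\|\na d\|_2^2-\int\na\td:\na d,
\]
\[
\Psi_1(t)=Q(t)+R(t)+\int_0^t\big(\|\na w\|_2^2-\|\na\tu\|_2^2+\|\ttau-\tau\|_2^2-\|\ttau\|_2^2\big).
\]
The energy inequality \eqref{EI} is equivalent to
\begin{equation}\label{low}
\frac12\|\sqrt{\tr}\,w\|_2^2+\frac12\|\na\delta\|_2^2+\int_0^t\big(\|\na w\|_2^2+\|\ttau-\tau\|_2^2\big)\le\Psi_1(t).
\end{equation}

\begin{Lemma}\label{Lrel}
The function $\Psi_1$ agrees almost everywhere with a locally absolutely continuous function on $(0,T)$, and
\begin{equation}\label{rel}
\begin{split}
\Psi_1'={}&-J-\int(w\cdot\na\delta)\cdot\Delta d-\int(\na\delta\odot\na\delta):\na u\\
&+\int|\na d|^2\delta\cdot(\ttau-\tau)-\int\big(|\na\td|^2-|\na d|^2\big)\delta\cdot\tau .
\end{split}
\end{equation}
Moreover $\Psi_1(s)\le Ks^{3\alpha/8}$ for small $s$.
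\end{Lemma}

\begin{proof}
Locally in $(0,T)$, we have $\Delta d\in L^2_tL^4_x$ and $\pa_td\in L^2_tW^{1,4}_x$. Mollifying $d$ in time, we find
\[
R'=\int\pa_t\td\cdot\Delta d-\int\na\delta:\na\pa_td=R_1+R_2,
\]
where
\[
R_1=\int\ttau\cdot\Delta d-\int\na\delta:\na\tau,\qquad
R_2=-\int(\tu\cdot\na\td)\cdot\Delta d+\int\na\delta:\na(u\cdot\na d).
\]

In $R_1$, use \eqref{ell} with $\psi=\tau$ and the identity $\int\na d:\na\tau=-\|\tau\|_2^2$. Since $\td\cdot\tau=\delta\cdot\tau$ and $d\cdot\ttau=-\delta\cdot\ttau$, we get
\[
R_1=2\int\ttau\cdot\tau-\|\tau\|_2^2+\int|\na d|^2\delta\cdot\ttau-\int|\na\td|^2\delta\cdot\tau .
\]
The first two terms add up to $\|\ttau\|_2^2-\|\ttau-\tau\|_2^2$.

In $R_2$, write $\tu\cdot\na\td=w\cdot\na\delta+u\cdot\na\delta+\tu\cdot\na d$. Integration by parts, first for smooth $\delta$ and then by density in $H^1$, gives
\[
\int\na\delta:\na(u\cdot\na d)-\int(u\cdot\na\delta)\cdot\Delta d=\int\big(\tF-F-\na\delta\odot\na\delta\big):\na u ;
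\]
here the terms with second derivatives combine into $\int u\cdot\na(\na\delta:\na d)=0$. Using \eqref{stress} with $v=\tu$, we obtain
\[
R_2=-\int(w\cdot\na\delta)\cdot\Delta d-\int(\na\delta\odot\na\delta):\na u+\int F:\na w+\int\tF:\na u .
\]
Adding \eqref{Qp} proves \eqref{rel}.

For the rate, note that
\[
R(s)=\frac12\|\na(d-d_0)\|_2^2-\int\na(\td-d_0):\na(d-d_0)-\int\na(\td-d_0):\na d_0 .
\]
The first two terms are $O(s^{\alpha/2})$ by Lemma \ref{Ld}. We have $\|\td(s)-d_0\|_{3/2}\le Ks^{1/2}$ and $|\td-d_0|\le2$, so $\|\td(s)-d_0\|_2\le Ks^{3/8}$. By the spectral theorem, the third term is at most
\[
\|B^{\frac{1+\alpha}2}d_0\|_2\,\|\td-d_0\|_2^\alpha\,\|\na(\td-d_0)\|_2^{1-\alpha}\le Ks^{\frac{3\alpha}8}.
\]
The time integral in $\Psi_1(s)$ equals
\[
\int_0^s\!\!\int\big(|\na u|^2-2\na u:\na\tu+|\tau|^2-2\tau\cdot\ttau\big).
\]
It is $O(s^{1/4}+s^{\alpha/2})$, by \eqref{Mb}, Lemma \ref{Ld} and $|\tau|\le|\Delta d|$. Finally $Q(s)=O(s^{1/8})$ by Lemma \ref{LQ}.
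\end{proof}

We can now conclude. Put
\[
\Phi_1(t)=\Phi(t)+\esssup_{s<t}\|\na\delta(s)\|_2^2+\int_0^t\|\ttau-\tau\|_2^2 .
\]
By \eqref{low} and Lemma \ref{Lrel}, $\Phi_1(t)\le Kt^{3\alpha/8}$ on $(0,t_0)$. The transport terms have mean zero, so $\int\delta(t)=\int_0^t\int(\ttau-\tau)$. The Sobolev--Poincar\'e inequality then gives
\[
\|\delta(t)\|_6^2\le C(1+t)\Phi_1(t).
\]
By \eqref{tau}, both $|\tau|$ and $|\na d|^2$ are at most $|\Delta d|$. Also $|\delta|\le2$ and $|\na\td|^2-|\na d|^2=2\na d:\na\delta+|\na\delta|^2$. Hence the last four terms in \eqref{rel} are bounded in absolute value, in order, by
\begin{gather*}
C\|\na w\|_2\|\na\delta\|_2\|\Delta d\|_3,\qquad C\|\na u\|_\infty\|\na\delta\|_2^2,\qquad \|\Delta d\|_3\|\delta\|_6\|\ttau-\tau\|_2,\\
2\|\na d\|_\infty\|\Delta d\|_3\|\na\delta\|_2\|\delta\|_6+2\|\Delta d\|_\infty\|\na\delta\|_2^2 .
\end{gather*}
Together with Lemma \ref{LJ}, this yields
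\[
\Psi_1'\le\frac12\big(\|\na w\|_2^2+\|\ttau-\tau\|_2^2\big)+\gamma_2\Phi_1,
\]
where
\[
\gamma_2=C(1+t)\big(\gamma_1+\|\na d\|_\infty^2+\|\Delta d\|_3^2+\|\Delta d\|_\infty\big).
\]
Integrate from $s$ to $t$, let $s\to0$, and use \eqref{low}. We arrive at
\[
\Phi_1(t)\le C\int_0^t\gamma_2\Phi_1\qquad(0<t<T).
\]
By \eqref{dyad} and Lemma \ref{Ld}, $\int_{I_t}\gamma_2\le C\e_1$ for $t<t_0$. If $\e_1$ is small in terms of $\alpha$, Lemma \ref{gron} with $\kappa=3\alpha/8$ gives $\Phi_1=0$ on $(0,t_0)$. As $\gamma_2$ is locally integrable in $(0,T)$, the usual Gr\"onwall inequality extends this to $(0,T)$. Thus $w=0$ and $\delta=0$, and $\sigma=0$ by \eqref{sig}. Theorem \ref{T2} is proved.

\end{document}
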